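# Minimal Leptoquark Pair Production in Hadronic Interactions for Arbitrary Spin and Form Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds on hadronic leptoquark pair production are derived without choosing an effective Lagrangian. They hold at lowest order in $\alpha_s$ for any spin $j$, any multipole moments and any analytic form factors, provided the leptoquark is the lightest particle of its sector and no resonance lies below the pair threshold. Both in quark annihilation and in gluon fusion, a suitable geometric mean of the rate is at least $2j+1$ times that of a pointlike scalar. For quark annihilation we find the exact minimum of the hadronic cross section over all $6j+1$ form factors, given an upper limit on the gluon vacuum polarization. Spin and static moments enter through a single number. For vector leptoquarks the minimum lies at $\kappa_G=3/2$, $\lambda_G=-1/2$, and it can be an order of magnitude below the minimum over constant couplings.

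## 1 Introduction

Leptoquark mass limits rest mainly on pair production, because the color charge fixes the strength of this process. For particles with spin, however, the rate also depends on higher multipole moments. Blümlein, Boos and Kryukov [1] calculated it for vector leptoquarks with two constant anomalous couplings, $\kappa_G$ and $\lambda_G$. They found numerically that the hadronic cross section has a non-zero minimum, and concluded that coupling-independent mass limits exist. This minimum was used at the Tevatron [2].

Since then, the cross section of pointlike scalars has been obtained at NLO [3] and NLO+NNLL [4], and other color representations have been treated [5]. Vector leptoquarks are still described at lowest order with constant couplings [6], and current searches quote the cases $\kappa_G=0,1$ [7].

Constant couplings are a strong assumption. The color charge is normalized at $\hat s=0$, while production occurs at $\hat s\geq4M^2$, where the form factors of a composite state may be very different. One additional dimension-six operator, the color charge radius, already suffices to cancel the quark annihilation amplitude at any chosen energy.

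We determine here how much of the rate is guaranteed when the couplings become arbitrary functions and the spin is arbitrary. The results are the partonic inequalities (8) and (17), the exact hadronic minimum (22), and the gluon fusion bound (26). To our knowledge they are new.

The tools have a long history. Jensen's inequality and outer functions have been applied to hadron form factors since [8], in particular to weighted timelike integrals [9]; see [10] for a review. Lower bounds on scattering amplitudes from analyticity go back to [11]. Dispersion relations on hyperbolas were developed in [12], assuming Mandelstam analyticity. Our treatment of gluon fusion adds two ingredients. The determinant of the amplitude in spin space has a normalization independent of all moments. Moreover, on the hyperbolas through the pair threshold both cuts are physical, and analyticity can be proved for every Feynman graph.

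Section 2 states the assumptions. Sections 3 and 4 treat the partonic and hadronic cross sections, section 5 gives examples, and section 6 concludes. The spin algebra and the analyticity proof are found in appendices A and B.

## 2 Basic Notations

The leptoquark $\Phi$ is a color triplet of mass $M$ and spin $j$. We write $d=2j+1$, $y=\hat s/4M^2$ and $\beta^2=1-1/y$. Neither $C$ nor $P$ invariance is required. We make three assumptions.

1. $\Phi$ belongs to a sector of heavy particles which couples to the light fields only through gluons. As in [1], the lepton–quark couplings are neglected. We work at lowest order in $g_s$, but the couplings within the sector are arbitrary.
2. No particle of the sector is lighter than $\Phi$, and no one-particle state coupling to one or two gluons lies below $2M$. The lowest mass of a state other than $\Phi$ in the $g\Phi$ channel is $M_*>M$.
3. The amplitudes have the analyticity which appendix B proves for each Feynman graph. They are *power bounded*: they grow at most like a power at infinity and at finitely many points of the cuts.

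Consider the $y$ plane cut along $y\geq1$ and $y\leq-y_L$. The harmonic measure of the cuts, seen from a real point $y_0$ between them, is the probability measure

$$
d\omega[y_0,y_L]=\frac1\pi\sqrt{\frac{(1-y_0)(y_0+y_L)}{(y-1)(y+y_L)}}\;\frac{dy}{|y-y_0|}. \tag{1}
$$

Let $F$ be holomorphic and power bounded in this domain, with $F(y^*)=F(y)^*$. After a conformal map to the disc, $F$ is a bounded function divided by an outer function. Jensen's inequality [13] therefore gives

$$
\ln|F(y_0)|\leq\int\ln|F|\;d\omega[y_0,y_L]. \tag{2}
$$

For $y_0=0$ and no left-hand cut we write

$$
d\omega=\frac{dy}{\pi y\sqrt{y-1}},\qquad \langle h\rangle=\exp\int_1^\infty\ln h\;d\omega .
$$

We also need the converse of (2). Let $h$ be a product of powers of $y$ and $y-1$ with a function lying between two positive constants. Then there is a real, power bounded outer function $O$ with

$$
|O|^2=h\ \text{ on the cut},\qquad O(0)=\sqrt{\langle h\rangle}. \tag{3}
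$$

The example $O=\sqrt{1+x}+\sqrt{1-y}$, with $x\geq-1$, yields

$$
\langle y+x\rangle=(1+\sqrt{1+x})^2,\qquad \langle y\rangle=4,\qquad\langle y-1\rangle=1. \tag{4}
$$

## 3 Partonic Cross Sections

### 3.1 Quark–Antiquark Annihilation

The color current of $\Phi$ contains $6j+1$ multipole form factors $A_\alpha(y)$ [14,15]. Each multiplies a structure of degree $n_\alpha$ in the momentum transfer. The electric multipoles have $n_\alpha=0,\dots,2j$, the magnetic ones $n_\alpha=1,\dots,2j$, and the anapoles $n_\alpha=2,\dots,2j+1$.

In the normalization of appendix A, the $A_\alpha$ are real for $y<1$ and holomorphic off $[1,\infty)$. The values $A_\alpha(0)$ are the static moments. Gauge invariance fixes only the monopole, $A_0(0)=\sqrt d$. The cross section derived there is

$$
\frac{d\hat\sigma^q}{d\cos\theta}=\frac{\pi\alpha_s^2\beta}{18\,\hat s\,y}\left[H_L\sin^2\theta+H_T\,\frac{1+\cos^2\theta}{2}\right]. \tag{5}
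$$

Here $H_L$ is the sum of $y^{n_\alpha}|A_\alpha|^2$ over the electric multipoles, and $H_T$ is the sum over the others. A pointlike scalar has $A_0=\sqrt{1-y}$ and $\hat\sigma^q_S=2\pi\alpha_s^2\beta^3/27\hat s$. Hence

$$
r_q(y)\equiv\frac{\hat\sigma^q}{\hat\sigma_S^q}=\sum_\alpha\frac{y^{n_\alpha}|A_\alpha(y)|^2}{y-1}. \tag{6}
$$

We combine the static moments into the number

$$
N=\sum_\alpha4^{n_\alpha}A_\alpha(0)^2 . \tag{7}
$$

Let $r_\alpha$ be the terms of (6), and put $p_\alpha=4^{n_\alpha}A_\alpha(0)^2/N$. Eqs. (2) and (4) give $\langle r_\alpha\rangle\geq p_\alpha N$. By concavity, $\ln r_q\geq\sum p_\alpha\ln(r_\alpha/p_\alpha)$, with the sum over $p_\alpha>0$. Integration yields

$$
\boxed{\ \langle r_q\rangle\ \geq\ N\ \geq\ 2j+1\ } \tag{8}
$$

The first inequality is optimal for every choice of the moments. Take any function $r$ of the type admitted in (3), with $\langle r\rangle=N$. Let $O$ be the outer function of $(y-1)r$, and set

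$$
A_\alpha(y)=A_\alpha(0)\,\frac{O(y)}{\sqrt N}\left(\frac{2}{1+\sqrt{1-y}}\right)^{n_\alpha}. \tag{9}
$$

These form factors have the prescribed moments. Since $|1+\sqrt{1-y}|^2=y$ on the cut, they give $r_q=r$.

### 3.2 Vector Leptoquarks

In the covariant notation of [15], the vertex of [1] is $F_1=1+2\lambda_Gy$, $F_2=2-\kappa_G+\lambda_G$, $F_3=2\lambda_G$. Its charge, magnetic and quadrupole form factors are

$$
G_C=1+\tfrac23y(1-\kappa_G+2\lambda_G),\qquad G_M=2-\kappa_G+\lambda_G,\qquad G_Q=\kappa_G+\lambda_G-1 .
$$

Up to signs, the $A_\alpha$ are $\sqrt{1-y}$ times $\sqrt3\,G_C$, $2G_M$ and $\sqrt{8/3}\,G_Q$, so that

$$
r_q=3G_C^2+4yG_M^2+\tfrac83y^2G_Q^2. \tag{10}
$$

With these values, eq. (5) reproduces all six quark-channel coefficients in appendix B of [1].

The identity $G_C-yG_M-\frac13yG_Q=1-y$ and the Cauchy–Schwarz inequality give

$$
r_q\geq\frac{8(y-1)^2}{2y+3} \tag{11}
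$$

for all constant $\kappa_G$ and $\lambda_G$. This proves that the minimum observed in [1] is non-zero, whatever the parton densities.

For general form factors, (11) fails but (8) remains true. If $\kappa_G$ and $\lambda_G$ are defined by the static moments, then

$$
N=3+16(2-\kappa_G+\lambda_G)^2+\frac{128}{3}(1-\kappa_G-\lambda_G)^2 . \tag{12}
$$

Moments which violate $C$ or $P$ add further squares. The Yang–Mills and minimal couplings give $N=329/3$ and $N=19$. The smallest value, $N=3$, occurs only at $\kappa_G=3/2$, $\lambda_G=-1/2$. As a check, the constant minimal coupling has $r_q=4y+3$, with mean $(2+\sqrt7)^2\approx21.6>19$.

### 3.3 Gluon Fusion

In this subsection $M=1$, $\hat t=t-1$ and $\hat u=u-1$. We project the amplitude orthogonally on the color tensor $\frac12\{t^b,t^c\}$, whose squared norm is $7/3$. This removes the $s$-channel gluon and leaves an amplitude obeying Abelian Ward identities.

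Let $\mathcal M_\pm$ be the resulting $d\times d$ spin matrices for two incoming gluons of helicities $\pm\pm$. For a pointlike scalar they are numbers $\mathcal M^S_\pm$ of modulus $2g_s^2|\hat s/\hat t\hat u|$. Define

$$
r_g=\frac{\mathrm{tr}\,\mathcal M_+^\dagger\mathcal M_++\mathrm{tr}\,\mathcal M_-^\dagger\mathcal M_-}{2\,|\mathcal M^S_+|^2}. \tag{13}
$$

The omitted colors and helicities contribute non-negatively, so

$$
\frac{d\hat\sigma^g}{d\cos\theta}\geq\frac{7\pi\alpha_s^2\beta}{192\,\hat s}\left(\frac{1-\beta^2}{1-\beta^2\cos^2\theta}\right)^2r_g . \tag{14}
$$

We follow the amplitude along the hyperbolas

$$
\hat t\hat u=\hat s+a(\hat s-4),\qquad 0<a<a_0=\min(1,\nu^2/4),\qquad \nu=M_*^2-1. \tag{15}
$$

For $y\geq1$ they describe pair production at $y\sin^2\theta=a$. For $y\leq0$ they satisfy $\hat t\hat u\leq\hat s$, which is the physical region of $g\Phi\to g\Phi$. They meet the leptoquark pole $\hat t=0$ at $y=y_a$ and the threshold $\hat t=\nu$ at $y=-y_L$, where

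$$
y_a=\frac{a}{1+a},\qquad y_L=\frac{\nu^2-4a}{4(1+a+\nu)}>0 .
$$

The residue at the pole depends on the moments, but its determinant does not. The appendices show that

$$
F(y)=\frac{\det\mathcal M_+\,\det\mathcal M_-}{(\mathcal M^S_+\mathcal M^S_-)^d} \tag{16}
$$

is holomorphic off the cuts $y\geq1$ and $y\leq-y_L$, is real between them, and obeys $F(y_a)=1$.

For any $d\times d$ matrix, the inequality of arithmetic and geometric means gives $\mathrm{tr}\,\mathcal M^\dagger\mathcal M\geq d\,|\det\mathcal M|^{2/d}$. Thus $r_g\geq d\,|F|^{1/d}$ on both cuts. With $\omega_a=\omega[y_a,y_L]$, eq. (2) implies

$$
\boxed{\ \exp\int\ln r_g\;d\omega_a\ \geq\ 2j+1\qquad(0<a<a_0)\ } \tag{17}
$$

Only physical kinematics occurs in (17), and no moment or contact term appears. A pointlike scalar saturates it. Any suppression of gluon fusion in one energy range must be compensated at other energies or in gluon–leptoquark scattering.

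## 4 Production Cross Sections

Let $L_{q,g}(y)=\tau\,d\mathcal L^{q,g}/d\tau$ be the parton luminosities at $\tau=4M^2y/S$. They are bounded, continuous and positive for $1\leq y<S/4M^2$, and vanish beyond. The hadronic cross section is

$$
\sigma=\sigma^q+\sigma^g,\qquad \sigma^{q,g}=\int_1^\infty\frac{dy}{y}\,L_{q,g}\,\hat\sigma^{q,g}. \tag{18}
$$

The means in (8) and (17) extend beyond the collider energy. One number limiting the rate outside the accessible range is therefore needed in each channel.

### 4.1 The Minimal Quark Contribution

Leptoquark pairs change the strength of gluon exchange at a spacelike scale $Q^2$ by the relative amount

$$
\Delta=\frac{\alpha_s}{24\pi}\,Q^2\int_{4M^2}^\infty\frac{d\hat s\;\beta^3\,r_q}{\hat s(\hat s+Q^2)} . \tag{19}
$$

All other states of the sector add with the same sign. We require $\Delta\leq\bar\Delta$ at one scale, for example $Q=2M$. This is a weak condition, since lowest-order gluon exchange at that scale would lose its meaning for $\Delta\gtrsim1$.

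Introduce

$$
\sigma_0=\frac{\pi^2\alpha_s^2}{54M^2},\qquad x=\frac{Q^2}{4M^2},\qquad \rho=\frac{(y-1)^2}{y^{5/2}},\qquad v=\frac{xy}{x+y}.
$$

Then $\sigma^q=\sigma_0\int L_q\,\rho\,r_q\,d\omega$ and $\Delta=(\alpha_s/24)\int v\,\rho\,r_q\,d\omega$. By (4), $\langle\rho\rangle=1/32$ and $\langle v\rangle=4x/(1+\sqrt{1+x})^2$. We further define

$$
\mathcal G(\mu)=\langle L_q+\mu v\rangle,\qquad \delta=\frac{768\,\bar\Delta}{\alpha_sN}. \tag{20}
$$

An arithmetic mean is at least the geometric mean. For each $\mu>0$, eq. (8) therefore gives

$$
\frac{\sigma^q}{\sigma_0}+\frac{24\mu\Delta}{\alpha_s}=\int(L_q+\mu v)\,\rho\,r_q\,d\omega\ \geq\ \frac N{32}\,\mathcal G(\mu). \tag{21}
$$

The limit $\mu\to\infty$ excludes $\delta<\langle v\rangle$, which is a moment bound of the type known from [8]. For $\delta>\langle v\rangle$, the minimum over all form factors with the given moments and $\Delta\leq\bar\Delta$ is

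$$
\boxed{\ \sigma^q_{\min}=\frac{\pi^2\alpha_s^2\,N}{1728\,M^2}\ \max_{\mu>0}\big[\mathcal G(\mu)-\mu\,\delta\big]\ >\ 0\ } \tag{22}
$$

Eq. (21) shows that this expression is a lower bound. It remains to show that it is positive and attained.

Since $L_q$ vanishes on a set of positive measure, $\mathcal G(\mu)\to0$ as $\mu\to0$. Since $L_q$ is also positive on such a set, $\mathcal G/\mu=\langle v+L_q/\mu\rangle$ decreases from $\infty$ to $\langle v\rangle$ as $\mu$ grows. The bracket in (22) thus has a positive maximum at some finite $\mu$, where

$$
\mathcal G'(\mu)=\mathcal G(\mu)\int\frac{v\,d\omega}{L_q+\mu v}=\delta .
$$

For this $\mu$ choose

$$
r(y)=\frac{N\,\mathcal G(\mu)}{32\,\rho\,(L_q+\mu v)} . \tag{23}
$$

This function has $\langle r\rangle=N$, so it is realized by the form factors (9). It gives $\Delta=\bar\Delta$ and makes the integrand of (21) constant. Equality holds, and (22) is proved.

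The extremal form factors are singular at $y=1$. Imposing regularity, and the kinematic relations among the multipoles at threshold, leaves the infimum unchanged. To see this, multiply all $A_\alpha$ by

$$
\left[\frac{(1+\epsilon)\sqrt{1-y}}{\epsilon+\sqrt{1-y}}\right]^m .
$$

This factor equals 1 at $y=0$, vanishes to any desired order at threshold, and is bounded by $(1+\epsilon)^m$. By dominated convergence, $\sigma^q$ and $\Delta$ are recovered as $\epsilon\to0$. The constraint is maintained by starting from a slightly smaller $\bar\Delta$, on which (22) depends continuously.

At fixed $\bar\Delta$, eq. (22) increases with $N$. The absolute minimum for spin $j$ is therefore obtained at $N=2j+1$. If an experimental upper limit on $\sigma$ falls below this value, the mass $M$ is excluded for all moments and form factors within our assumptions.

A simpler bound follows for any $1<Y<S/4M^2$. Keep only $L_q$ below $Y$ and only $\mu v$ above it. Then $\mathcal G\geq C\mu^\vartheta$, with

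$$
\vartheta=\frac2\pi\arcsin\frac1{\sqrt Y},\qquad \ln C=\int_1^Y\ln L_q\,d\omega+\int_Y^\infty\ln v\,d\omega .
$$

Maximizing over $\mu$ gives

$$
\sigma^q_{\min}\geq\frac{\sigma_0N}{32}\,(1-\vartheta)\left[C\,(\vartheta/\delta)^{\vartheta}\right]^{1/(1-\vartheta)}. \tag{24}
$$

The bound falls only as the power $\vartheta/(1-\vartheta)$ of $1/\bar\Delta$, which is $0.19$ for $Y=16$. Nevertheless the condition on $\Delta$ cannot be dropped. As $\bar\Delta\to\infty$, the maximizing $\mu$ in (22) tends to zero, and so does $\sigma^q_{\min}$.

Two extensions are immediate.

- **Cuts.** The minimum at $N=2j+1$ involves only the monopole, whose angular distribution is that of a scalar. It remains exact under spin-independent cuts if $L_q$ is multiplied by the scalar acceptance.
- **Octet resonances below threshold.** Suppose the form factors have simple poles at points $0<y_k<1$. Multiply them by $\prod_k\zeta_k(y)$, where $\zeta_k=(\sqrt{1-y}-\sqrt{1-y_k})/(\sqrt{1-y}+\sqrt{1-y_k})$. This removes the poles and preserves the moduli on the cut. Eq. (22) then holds with $N$ replaced by $N\prod_k\zeta_k(0)^2$.

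### 4.2 The Gluon Contribution

We change variables in (14) from $\cos\theta$ to $a=y\sin^2\theta$. The two hemispheres contribute equally, and together give the Jacobian $1/\sqrt{y(y-a)}$. For $1<Y<S/4M^2$,

$$
\sigma^g\geq\frac{7\pi\alpha_s^2}{768M^2}\int_0^{a_0}\!da\int_1^Y\!dy\;w_a\,r_g,\qquad w_a=\frac{L_g\,\beta}{y^{5/2}\sqrt{y-a}\,(1+a\beta^2)^2}. \tag{25}
$$

The interval $[1,Y]$ has $\omega_a$-measure

$$
e_a=\frac2\pi\arctan\sqrt{\frac{(Y-1)(y_a+y_L)}{(Y+y_L)(1-y_a)}}.
$$

Suppose the geometric mean of $r_g/d$ over the remainder of each curve is at most $K$. A pointlike scalar has $K=1$. Eq. (17) then gives $\int_1^Y\ln r_g\,d\omega_a\geq e_a\ln d-(1-e_a)\ln K$. We write $dy=d\omega_a/\omega_a'$ in (25) and bound the arithmetic mean by the geometric one. The result is

$$
\sigma^g\geq(2j+1)\,\frac{7\pi\alpha_s^2}{768M^2}\int_0^{a_0}\!da\;e_a\,K^{1-1/e_a}\exp\left[\frac1{e_a}\int_1^Y\ln\frac{w_a}{\omega_a'}\,d\omega_a\right]. \tag{26}
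$$

This positive term may be added to (22). We do not claim that it is optimal.

For tree amplitudes built from a fixed finite set of local operators, a positive bound exists without $K$. In this case $F$ is a polynomial of bounded degree with $F(y_a)=1$. The functional $\int_1^Yw_a|F|^{1/d}dy$ is continuous, homogeneous and positive on the non-zero polynomials of that degree. By compactness it has a positive lower bound for each $a$, independent of the couplings. Gluon fusion therefore has a non-zero infimum for every spin and every finite operator basis.

## 5 Numerical Results

The following values are hand evaluations of the closed formulas for two model luminosities. They indicate the size of the bounds and are not predictions with fitted parton densities.

First take $L_q\propto y^{-m}$ with no endpoint, and impose no condition on $\Delta$. The scalar cross section is proportional to the Euler function $B(m+1,\frac52)$. Eqs. (21) and (23) at $\mu=0$ give

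$$
\frac{\sigma^q_{\min}}{\sigma^q_S}=\frac{\pi N}{32\cdot4^m\,B(m+1,\frac52)}. \tag{27}
$$

For $m=2$ this is $315\pi N/8192$, or $0.36$ for a vector leptoquark with $N=3$.

For comparison, the arithmetic averages of $y$ and $y^2$ over the scalar distribution are $9/4$ and $63/8$. Minimizing the average of (10) over constant $\kappa_G$ and $\lambda_G$ then gives $30/7\approx4.3$. In this example the prescription of [1] overestimates the guaranteed quark contribution by a factor of about 12.

To include the endpoint, take $L_q\propto e^{-30\sqrt\tau}$ for $\tau<1$, with $\sqrt S=13$ TeV. Then $L_q\propto e^{-b\sqrt y}$ with $b=60M/\sqrt S$. In (24) we use

$$
\int_1^Y\!\sqrt y\,d\omega=\frac2\pi\,\mathrm{arcosh}\sqrt Y
$$

and $v(y)\geq v(Y)$ above $Y$. The scalar cross section is bounded from above through $e^{-b\sqrt y}\leq(2m/eb)^{2m}y^{-m}$. Table 1 shows the outcome.

| $M$ | $b$ | $Y$ | $m$ | $\bar\Delta=0.1$ | $\bar\Delta=1$ |
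|---|---|---|---|---|---|
| 650 GeV | 3 | 16 | 2 | 0.18 | 0.11 |
| 1300 GeV | 6 | 9 | 4 | 0.10 | 0.05 |

*Table 1: Lower bounds on $\sigma^q/\sigma_S^q$ for vector leptoquarks with arbitrary moments and form factors, for the exponential model luminosity, $\alpha_s=0.1$ and $Q=2M$.*

## 6 Conclusions

The color charge guarantees a minimal pair production rate even when the gluon couplings of the leptoquark depend arbitrarily on energy. In both partonic channels, the geometric mean of the rate is at least that of $2j+1$ pointlike scalars. For quark annihilation, eq. (22) replaces the numerical minimization over two constants in [1] by an exact minimization over $6j+1$ functions.

The results hold at lowest order in $\alpha_s$, and they do not cover sectors with a continuum below $2M$. Analyticity is proved graph by graph and assumed for the full amplitudes. The minimum (22) is exact among vertex functions with the stated properties, but we have not shown that a complete field theory attains it. The optimal bound for gluon fusion remains open.

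## A Spin Structure of the Amplitudes

Let $D(p)$ be the boost from rest to $p$ in the Lorentz representation $(j,0)$, with spin matrices $\mathbf J$. An amplitude with a leptoquark line $p\to p'$ has the form $D(p')^{-1}\Gamma D(p)$ [16]. The covariant matrix $\Gamma$ has no kinematic singularities: for each graph it is a sum of polynomials times scalar integrals. Pair production is given by $D(p_1)^{-1}\Gamma D(p_2)$ at $p'=p_1$, $p=-p_2$, up to a constant unitary matrix. Note that $\det D=1$.

**The current.** Write $\langle p'|J^\mu_b|p\rangle=2Mt_b\,\mathcal J^\mu$. In the Breit frame,

$$
p',p=M\big(\sqrt{1+\mathbf k^2},\,\pm\mathbf k\big),\qquad y=-\mathbf k^2 .
$$

The matrices $\mathcal J^\mu(\mathbf k)$ are rotation covariant, and holomorphic in complex $\mathbf k$ for $y\notin[1,\infty)$. They obey $\mathbf k\cdot\boldsymbol{\mathcal J}=0$ and $\mathcal J^0(0)=1$.

Let $T_\ell(\mathbf k)$ be the rank-$\ell$ part of $(\mathbf k\cdot\mathbf J)^\ell$, for $\ell\leq2j$. It differs from $(\mathbf k\cdot\mathbf J)^\ell$ by a multiple of $\mathbf k^2$. By the expansion in solid harmonics, $\mathcal J^0$ is a combination of the $T_\ell$, and $\boldsymbol{\mathcal J}$ is a combination of $\nabla T_\ell$, $\mathbf k\times\nabla T_\ell$ and $\mathbf kT_\ell$. The coefficients are holomorphic in $y$. Current conservation leaves the structures

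$$
T_\ell,\qquad \mathbf k\times\nabla T_\ell,\qquad \mathbf k\times(\mathbf k\times\nabla T_\ell)=\ell\,\mathbf kT_\ell-\mathbf k^2\nabla T_\ell , \tag{28}
$$

where $\ell\geq1$ in the last two. Their degrees are the $n_\alpha$.

For a real unit vector $\mathbf k=\mathbf n$, these structures are orthogonal in the trace norm. Different $\ell$ belong to different representations. For equal $\ell$, the matrices $\mathbf V=\mathbf n\times\nabla T_\ell$ are hermitian and $\mathrm{tr}\,\mathbf V\cdot(\mathbf n\times\mathbf V)=0$. We normalize each structure to one, multiply it by $i^{n_\alpha}$, and call its coefficient $A_\alpha$. Hermiticity makes the $A_\alpha$ real below the cut, and $A_0(0)=\sqrt d$.

For $y>1$ one has $\mathbf k=i\sqrt y\,\mathbf n$. A boost along $\mathbf n$ with rapidity $\pm i\pi/2$ leads to the pair rest frame. It acts on the spin indices by a unitary matrix and turns $\mathcal J^0$ into the component along $\mathbf n$, up to a phase.

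The spin-summed current tensor is invariant under rotations about $\mathbf n$. Its symmetric part is therefore

$$
H_L\,n^in^k+\tfrac12H_T\,(\delta^{ik}-n^in^k).
$$

The quark tensor is the projector transverse to the beam. Contracting the two gives (5), with the constant fixed by the scalar case.

**The vertex of a real gluon.** Take complex $\mathbf k\neq0$ with $\mathbf k^2=0$, and a polarization with $\boldsymbol\varepsilon\cdot\mathbf k=0$. The anapoles in (28) drop out. Since $\mathbf k\times(\boldsymbol\varepsilon\times\mathbf k)=0$, the vector $\boldsymbol\varepsilon\times\mathbf k$ is parallel to $\mathbf k$. The magnetic terms are then multiples of $T_\ell=(\mathbf k\cdot\mathbf J)^\ell$, like the electric ones.

The matrix $\mathbf k\cdot\mathbf J$ is nilpotent, because its eigenvalues are multiples of $\sqrt{\mathbf k^2}$. Thus $\varepsilon\cdot\mathcal J$ is $\varepsilon^0$ plus a nilpotent matrix, a form also visible in the three-point amplitudes of [17]. It follows that

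$$
\det(\varepsilon\cdot\Gamma)=[\varepsilon\cdot(p+p')]^d \tag{29}
$$

for all values of the moments.

**The two-gluon amplitude.** Set $M=1$. In spinor notation, $\mathcal M_+^S=2g_s^2[12]^2/\hat t\hat u$ up to a constant phase. Consider

$$
f_+=\frac{\det\mathcal M_+}{(\mathcal M_+^S)^d}.
$$

This ratio is invariant under complex Lorentz transformations and under rescalings of the gluon spinors. We use them to put $p$ at rest, to fix $|1]$ and $|2]$ with $[12]=1$, and to set $\langle1|p|2]=1$. The other spinors are then determined by

$$
\langle1|p|1]=\hat t,\qquad\langle2|p|2]=\hat u,\qquad\langle2|p|1]=\hat t\hat u-\hat s .
$$

They are polynomials in $\hat t$ and $\hat u$, and they vanish nowhere on (15). Hence $f_+$ is a constant times $\det(\hat t\hat u\,\Gamma)$ and has no kinematic singularity on the curve, not even at $\hat s=0$. By Bose symmetry it is symmetric in $\hat t$ and $\hat u$, so on (15) it is a function of $y$ alone.

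At $\hat t=0$ the residue of $\Gamma$ is the product of two real-gluon vertices. By (29), its determinant is the $d$-th power of the scalar residue. Therefore $f_+(y_a)=1$. The same argument applies to $f_-$, and $F=f_+f_-$.

Finally, the Compton amplitude has no absorptive part for $-y_L<y<0$. Hermiticity gives $f_-=f_+^*$ there, so $F$ is real and $F(y^*)=F(y)^*$.

## B Analyticity of the Feynman Graphs

We use the parametric representation, together with a flow argument of the kind found in [18]. After the loop integrations, the denominator of a graph is a power of

$$
V=\sum_i\alpha_i(m_i^2-q_i^2).
$$

The $q_i$ conserve momentum at the vertices, and each Lorentz component minimizes $\sum\alpha_i(q_i^\mu)^2$. The function $V$ is affine in the invariants, with real coefficients that are bounded for $\sum\alpha_i=1$. The graph is holomorphic wherever $V$ stays away from zero.

**Positivity.** Suppose the external momenta are real, and the momentum $P$ through every minimal cut obeys $P^2\leq(\sum_{\rm cut}m_i)^2$. Put $c_i=\sqrt{m_i^2+\mathbf q_i^2}$. The triangle inequality gives

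$$
\sum_{\rm cut}c_i\geq\sqrt{\Big(\sum_{\rm cut}m_i\Big)^2+\mathbf P^2}\geq|P^0| .
$$

By the max-flow min-cut theorem [19], a flow with prescribed sources exists whenever each cut has sufficient capacity. There is thus an energy flow with $|E_i|\leq c_i$. Since the $q_i^0$ minimize the quadratic form,

$$
V=\sum\alpha_i\big(c_i^2-(q_i^0)^2\big)\geq\sum\alpha_i\big(c_i^2-E_i^2\big)\geq0. \tag{30}
$$

If all cut conditions are strict, the same argument with slightly smaller masses gives $V>0$ uniformly in the $\alpha_i$. By assumption 2, the condition is strict for every cut that isolates one on-shell leg of an amputated graph.

**The current.** Eq. (30) gives $V>0$ for $\hat s\leq0$ and $V\geq0$ at $\hat s=4M^2$. Being affine, $V$ can vanish only on $[4M^2,\infty)$.

**Two gluons.** Set $M=1$ and parametrize (15) by

$$
t=-a-(1-a)z,\qquad u=-a-\frac{1-a}{z},\qquad \hat s=2+2a+(1-a)\Big(z+\frac1z\Big).
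$$

Positive $z$ corresponds to $\hat s\geq4$, and negative $z$ to $\hat s\leq4a$.

Consider first a graph without a single $\Phi$ line in the $t$ or $u$ channel. By (30), $V\geq0$ at the pair threshold $z=1$. Also $V>0$ at the physical Compton points with $-y_L<y\leq0$.

On the real arc $0\leq\hat s\leq4a$ one has

$$
(t-u)^2=(4-\hat s)(4a-\hat s)\leq a(4-\hat s)^2 .
$$

The arc therefore lies in the triangle spanned by the threshold and the two points of the curve at $\hat s=0$. It does not contain the threshold. Since $V$ is affine, $V>0$ on the arc, and in particular at $z=-1$.

Now $zV$ is a real polynomial in $z$ of degree at most two. It is negative at $z=-1$ and non-negative at $z=1$. It has a real zero in $(-1,1]$, and hence no non-real zero. The graph can thus be singular only for $y\geq1$ or $y\leq-y_L$.

The position of that zero also shows that $V$ changes sign at most once on $z>1$ and at most once on $z<-1$. On one side of each cut, the boundary value consequently agrees with the physical prescription $V-i0$.

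A graph with a single $\Phi$ line in the $t$ channel factorizes into polynomials and functions of $t$ alone. For each irreducible factor, (30) gives $V>0$ at real $t<M_*^2$. Apart from the leptoquark pole, its singularities lie at real $t\geq M_*^2$, which on (15) means $y\leq-y_L$. The $u$ channel is treated in the same way.
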